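# The slowest time scale of the reversible inclusion process without the condition $d_N\log N\to0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slowest time scale of the condensate in the reversible inclusion process is $N^2/d_N^3$. This was known when $d_N\log N\to0$. We prove it on every finite graph for every subexponentially decaying $d_N\to0$. In the new regime mesoscopic piles coexist with the condensate, and the jump rates depend on $\lim d_N\log N$ through an explicit variational formula. We also determine the low-lying spectrum. Finally, we show that on general graphs the rates can depend on the sequence $d_N$ even when $d_N\log N\to0$.

## 1. Introduction and results

### 1.1 The model

Let $r$ be the rates of an irreducible random walk on a finite set $S$, reversible for a measure $m$ with $\max m=1$. Put $c_{uv}=m_ur(u,v)$ and write $u\sim v$ if $c_{uv}>0$. The inclusion process on $H_N=\{\eta\in\mathbb N^S:|\eta|=N\}$ moves a particle from $u$ to $v$ at rate $\eta_u(d+\eta_v)r(u,v)$, where $d=d_N$. It is reversible for $\mu=W/Z$, where
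$$W(\eta)=\prod_u w(\eta_u)m_u^{\eta_u},\qquad w(k)=\frac{d(d+1)\cdots(d+k-1)}{k!}.$$
Let $e_u$ denote one particle at $u$, and put $\nabla_{uv}f(\zeta)=f(\zeta+e_u)-f(\zeta+e_v)$. The Dirichlet form is
$$D(f)=\frac1Z\sum_{\{u,v\}}c_{uv}\sum_{\zeta\in H_{N-1}}W(\zeta)(d+\zeta_u)(d+\zeta_v)(\nabla_{uv}f(\zeta))^2 .$$

The *ground sites* form the set $S_\star=\{m=1\}$. Put $K=|S_\star|$ and $S_0=S\setminus S_\star$. A *block* is a connected component of $S_\star$. Joining ground sites at graph distance at most 2 partitions $S_\star$ into *classes* $S_i$, $i\in I$. We assume $|I|\ge2$.

Let $\xi^x=Ne_x$, $\pi_i=|S_i|/K$ and $\theta=N^2/d^3$. Let $X(\eta)$ be the most occupied ground site, with ties broken by a fixed order, and let $J(\eta)$ be its class. Throughout,
$$d_N\to0,\qquad \log(1/d_N)=o(N).\tag{A}$$

### 1.2 Previous results

Grosskinsky, Redig and Vafayi [5] found the time scale $1/d$ for symmetric $r$. Bianchi, Dommers and Giardinà [4] extended this to reversible $r$ and discovered the scales $N/d^2$ and $N^2/d^3$ on paths. Kim [6] treated the second scale on general graphs.

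The best result I know on the third scale is Kim's [7, Theorem 2.11]. It assumes (A) and $d_N\log N\to0$. It states that, on the scale $\theta$, the class of the condensate converges to an irreducible Markov chain whose rates depend only on $r$. It also gives thermalization within classes and an Eyring–Kramers formula. The proof is written out for $K=2$, and the general case is sketched in [7, §7]. The later papers [8, 9] treat symmetric models on growing or infinite graphs, under stronger decay assumptions on $d_N$.

The logarithmic condition makes $\mu$ concentrate on the points $\xi^x$. Without it, $\mu(\xi^x)\sim K^{-1}N^{-(K-1)d}$ can tend to zero.

### 1.3 New results

Reducing the electrical network $\theta D$ to the points $\xi^x$, $x\in S_\star$, gives conductances $\Gamma_N(x,y)\ge0$. For $i\ne j$ put $\rho_N(i,j)=\pi_i^{-1}\sum_{x\in S_i,y\in S_j}\Gamma_N(x,y)$. Then, for $F\in\mathbb R^I$,
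$$\mathcal E_N(F):=\min\{\theta D(f):f(\xi^x)=F_i\text{ for all }i,\ x\in S_i\}=\sum_{i<j}\pi_i\rho_N(i,j)(F_i-F_j)^2 .$$

**Theorem 1.** Assume (A). The rates $\rho_N$ are bounded, and every limit point is irreducible. Along any subsequence on which $\rho_N\to\rho$, the following hold for $x,x'\in S_i$. Here $\mathcal E=\lim\mathcal E_N$.

(a) Started from $\xi^x$, the process $J(\eta(\theta t))$ converges in finite-dimensional distributions to the chain with rates $\rho$. For fixed $t$, with probability tending to 1, one ground site holds at least $(1-Kd)N$ particles at time $\theta t$. If $d\log N\to0$, it holds all of them.

(b) Let $\mathcal T$ be the hitting time of $\{\xi^y:y\in S_\star\setminus S_i\}$. Started from $\xi^x$, the process visits $\xi^{x'}$ before $\mathcal T$ with probability tending to 1, and $\mathbb E_{\xi^x}\mathcal T\sim\theta/\sum_{j\ne i}\rho(i,j)$.

(c) Let $0=\lambda_0^N<\lambda_1^N\le\cdots$ be the eigenvalues of minus the generator. For $k<|I|$, $\theta\lambda_k^N$ converges to the corresponding eigenvalue of the limit chain. Moreover $\theta\lambda^N_{|I|}\to\infty$.

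(d) View measures on $H_N$ as measures on the simplex through $\eta/N$. The rescaled Donsker–Varadhan functional $\nu\mapsto\theta D(\sqrt{\mathrm d\nu/\mathrm d\mu})$ $\Gamma$-converges. The limit is $\mathcal E(F)$ at $\nu=K^{-1}\sum_i\sum_{x\in S_i}F_i^2\delta_{e_x}$ with $F\ge0$, and is $+\infty$ elsewhere.

To identify $\rho$ we need two definitions.

**The cell problem.** Let $A$ be a nonempty union of blocks, and let $\bar A$ consist of $A$ and its neighbours. Each $u\in\bar A$ is within distance 1 of exactly one class, denoted $[u]$. For $h:\mathbb N^S\to\mathbb R$ and $p\in\mathbb R^I$, define
$$E_A(h)=\sum_{\{u,v\}\subset S\setminus A}c_{uv}\sum_{k,n\ge0}m_u^km_v^n\big(\nabla_{uv}h(ke_u+ne_v)\big)^2,$$
$$Q_A(p)=\inf\Big\{E_A(h):\ h(\sigma)=\sum_{u\in\bar A}p_{[u]}\sigma_u+g(\sigma|_{S\setminus\bar A})\text{ for some }g\Big\}.$$

**The random environment.** Fix $\gamma\in[0,\infty]$ and $i\ne j$. Choose $(x,y)$ uniformly in $S_i\times S_j$ and set $\alpha_x=\alpha_y=1$. Give the other ground sites independent exponents $\alpha_z\in[0,1]$ with
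$$\mathsf P(\alpha_z\le\tau)=e^{-\gamma(1-\tau)},\qquad 0\le\tau<1.$$
Thus $\alpha_z=0$ if $\gamma=0$, and $\alpha_z=1$ if $\gamma=\infty$.

Let $\alpha_G$ be the largest exponent in the block $G$, and $\beta_l$ the largest in the class $S_l$. Let $A$ be the union of the blocks with $\alpha_G>0$. Define
$$Y_l=\big((\beta_{l'}\vee\beta_l)_{l'\in I},\ (\alpha_G\vee2\beta_l)_G\big),$$
$$\kappa_{ij}(\gamma)=\inf\big\{\mathsf E\,Q_A(p):\ p_i=1,\ p_j=0,\ p_l\in L^2\text{ a function of }Y_l\text{ for }l\ne i,j\big\}.$$

Informally, during a transition the mass is shared by $x$ and $y$, while $z$ holds about $N^{\alpha_z}$ particles. Occupied blocks act as reservoirs with potentials $p_l$. The mass of class $l$ changes in time about $N^{2\beta_l}$, and $Y_l$ records what stays frozen during that time.

Put $B=K3^K$.

**Theorem 2.** Assume (A) and $d_N\log N\to\gamma\in[0,\infty]$. Assume also one of the following:

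- $d_N\ge N^{-1/(2B)}$ for large $N$, which is automatic when $\gamma>0$;
- no two ground sites are adjacent.

Then, for all $i\ne j$,
$$\rho_N(i,j)\to6|S_j|\,\kappa_{ij}(\gamma)\in(0,\infty).$$

**Theorem 3.** Take the path $x_1\sim x_2\sim x_3\sim a\sim b\sim y$, with unit conductances, $m_a=m_b=1/2$, and $m=1$ elsewhere. Let $S_1=\{x_1,x_2,x_3\}$ and $S_2=\{y\}$. If $d_N=(\log N)^{-2}$, then $\rho_N(1,2)\to24$. If $d_N=1/N$, then $\limsup\rho_N(1,2)<24$.

These results go beyond [7] in three ways.

1. The condition $d_N\log N\to0$ is replaced by $d_N\to0$ on every graph. The rates are identified for every $\gamma>0$, and they do depend on $\gamma$ (§7). The condition $d_N\to0$ is necessary for a single condensate: under $\mu$, two particles sampled from $S_\star$ are on different sites with probability $(K-1)d/(Kd+1)$.
2. Part (c) shows that the whole process has no relaxation slower than $\theta$. Part (d) proves the third-scale $\Gamma$-limit predicted in [7, Remark 2.12(4)].
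3. Both sequences in Theorem 3 satisfy the hypotheses of [7]. So the assertion there that the rates depend only on $r$ fails on general graphs. Interlacing the two sequences shows that subsequences cannot be avoided in Theorem 1. The case $K=2$ is unaffected.

We keep the subexponential condition of [7]. When ground sites are adjacent and $d_N<N^{-1/(2B)}$, Theorem 1 applies, but we give no formula for $\rho$.

The cell problem is a variational generalization of Kim's resolvent equation, and the profile $6s(1-s)$ used below also appears in [7]. Sections 4 and 6 borrow correctors and multiscale weak limits from reiterated homogenization [1]. Section 5 is the standard passage from convergence of forms to convergence of spectra; compare [10].

Constants $c,C>0$ do not depend on $N$, and $N$ is always large. We write $\eta(V)=\sum_{u\in V}\eta_u$.

## 2. The stationary weights

Let $w_\delta(k)$ be the coefficient of $z^k$ in $(1-z)^{-\delta}$. Then $w=w_d$ and $w_\delta*w_{\delta'}=w_{\delta+\delta'}$. For $\delta\le1$, $w_\delta(k)$ is nonincreasing and $kw_\delta(k)$ is increasing. Also $w_\delta(k)=\delta k^{\delta-1}(1+O(\delta))$ uniformly in $k\ge1$. Hence
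$$\bar w(k):=(d+k)w(k)=d\sum_{n\le k}w(n)=d(k+1)^d(1+O(d)),\tag{1}$$
$$w(n)\ge\frac d{n+1},\qquad w(k)\le\Big(1+\frac nk\Big)w(k+n)\quad(k\ge1).\tag{2}$$

Let $z_n$ be the total weight of $n$ particles on $S_0$, so that $Z=\sum_nz_nw_{Kd}(N-n)$. For a fixed $\lambda>1$ close to 1,
$$\sum_{n\ge1}z_n\lambda^n=\prod_{a\in S_0}(1-\lambda m_a)^{-d}-1=O(d).$$
In particular $z_N=o(d/N)$. Since $w_{Kd}(N-n)\le(n+1)w_{Kd}(N)$ for $n<N$, we get $Z\sim KdN^{Kd-1}$.

Let $q_N$ be the probability on $\{0,\dots,\lfloor dN\rfloor\}$ proportional to $w$. Because $d^d\to1$, its normalizing constant is asymptotic to $N^d$. Put $M=\min(d^{-B},\sqrt N)$. Then $M\to\infty$ and $M^d\to1$, so (1) gives
$$q_N(0<k\le3M)+q_N(k>dN/2)\to0.\tag{3}$$

Define $\mathsf P_N^x$ by leaving $S_0$ empty, giving the ground sites other than $x$ independent $q_N$-distributed occupations, and putting the remaining particles at $x$. Uniformly on the support of $\mathsf P_N^x$,
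$$\mu=(1+o(1))K^{-1}\mathsf P_N^x.\tag{4}$$
The $K$ supports are disjoint, so together they have $\mu$-mass $1-o(1)$.

Define $\mathsf P_N^{xy}$ similarly, with $q_N$-distributed occupations on $S_\star\setminus\{x,y\}$ and the remaining particles split uniformly between $x$ and $y$. Put $s=\eta_x/N$ and $\Lambda=W/(dZ)$. The same asymptotics give
$$\Lambda\ge c\,\mathsf P_N^{xy},\qquad \Lambda=\frac{1+o(1)}{Ks(1-s)}\,\mathsf P_N^{xy}.\tag{5}$$
The first bound uses $w(\eta_x)w(\eta_y)\ge w(N)^2$. The second holds on the support, uniformly for $s$ in compact subsets of $(0,1)$.

Let $\mathsf P_N^{ij}$ be the law of $(x,y,\eta)$ when $(x,y)$ is uniform in $S_i\times S_j$ and $\eta\sim\mathsf P_N^{xy}$. Put $\lg k=\log(1+k)/\log(1+N)$. If $d\log N\to\gamma$, then (1) gives the convergence in law
$$\omega_N:=\big(x,y,s,(\lg\eta_z,1_{\eta_z>0})_{z\in S_\star}\big)\ \Longrightarrow\ \omega:=\big(x,y,s,(\alpha_z,1_{\alpha_z>0})_{z\in S_\star}\big).\tag{6}$$
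In the limit, $s$ is uniform on $[0,1]$ and independent of the rest.

Finally, put $\Lambda_{uv}(\zeta)=\Lambda(\zeta)(d+\zeta_u)(d+\zeta_v)/d^2$. Then
$$\theta D(f)=\sum_{\{u,v\}}c_{uv}\sum_{\zeta\in H_{N-1}}\Lambda_{uv}(\zeta)\big(N\nabla_{uv}f(\zeta)\big)^2.\tag{7}$$
If $\eta_u=\eta_v=0$ and $y\in S_\star$, then
$$\Lambda_{uv}(\zeta)\ge m_u^km_v^n\Lambda(\eta)\quad\text{for}\quad\zeta=\eta+ke_u+ne_v-(k+n+1)e_y.\tag{8}$$
The two sides are asymptotically equal when $k,n$ are fixed and $\eta_y\to\infty$.

## 3. Four inequalities

Telescoping $\nabla_{uv}$ along a shortest path in $S$, with $\zeta$ fixed, gives
$$\sum_\zeta W(\zeta)b_{uv}(\zeta)(\nabla_{uv}f(\zeta))^2\le CZD(f).\tag{9}$$
One can always take $b_{uv}=d^2$. If $u,v$ are at distance at most 2, one can take $b_{uv}=d(d+\zeta_u\wedge\zeta_v)$. If $u\sim v$, one can take $b_{uv}=(d+\zeta_u)(d+\zeta_v)$.

The *merge* $T_{uv}$ moves all particles at $u$ to $v$.

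**Lemma 4.** Let $z\ne z'$ be ground sites and $\iota=\min(\operatorname{dist}(z,z'),3)-1$. For $R\ge1$,
$$\mu\big[(f\circ T_{zz'}-f)^2;\ \eta_z\le R\big]\le CN^{2d}R^\iota d^{-\iota-1}D(f).$$

*Proof.* Fix the other coordinates, and let $n=\eta_z+\eta_{z'}\ge1$. Move the particles one at a time, in at most $R\wedge n$ steps. By (1) and (2), at each step $w(\zeta_z)w(\zeta_{z'})b_{zz'}$ is at least $d^2$, $d^3/n$ or $d^4/(Rn)$, for $\iota=0,1,2$ respectively. The reciprocals therefore sum to at most $nR^\iota d^{-\iota-2}$. The starting points have total weight at most $w_{2d}(n)\le CdN^{2d}/n$. Apply Cauchy–Schwarz and (9). ∎

**Lemma 5.** There is a sequence $\varepsilon_N\to0$ such that, for every $f$,
$$\mu\big[(f-f(\xi^X))^2\big]+\max_i\max_{x,x'\in S_i}\big(f(\xi^x)-f(\xi^{x'})\big)^2\le\varepsilon_N\theta D(f).$$

*Proof.* For ground sites $x,x'$ at distance at most 2, keep only the term $\eta=\xi^x$ in Lemma 4, with $R=N$. This bounds the squared difference by $CN^{1+(K+1)d}d^{-2}D(f)=o(\theta)D(f)$. Chaining such pairs handles the second term.

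For the first term we begin by emptying $S_0$. Let $a\in S_0$ and $x\in S_\star$. By (2), for $0\le j<n$,
$$\sum_{k\le n}w(k)m_a^kw(n-k)\le Cw(n),\qquad \sum_{j<k\le n}w(k)m_a^kw(n-k)\le\frac Cd\,w(j)m_a^jw(n-1-j).$$
The first bound says that $\mu\circ T_{ax}^{-1}\le C\mu$. The second, with Cauchy–Schwarz over at most $N$ steps and (9), gives
$$\mu[(f\circ T_{ax}-f)^2]\le CNd^{-3}D(f).$$
The composition of the maps $T_{ax}$, $a\in S_0$, inherits both properties. It sends $\{X=x\}$ into $\mathcal V=\{\eta(S_0)=0,\ \eta_x\ge N/K\}$. So it suffices to prove
$$\mu\big[(f-f(\xi^x))^2;\mathcal V\big]\le CN^2d^{-2}D(f).\tag{10}$$

Put $\delta=(K-1)d$. Let $\nu_n=W/w_\delta(n)$ be the law of $n$ particles on $S_\star\setminus\{x\}$. This is the Pólya urn law, so removing a uniformly chosen particle maps $\nu_{n+1}$ to $\nu_n$. Moving the particles to $x$ in uniformly random order therefore gives
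$$\nu_n\big[(f(\sigma+(N-n)e_x)-f(\xi^x))^2\big]\le N\sum_{k<n}\sum_u\nu_k\big[(\nabla_{ux}f(\sigma+(N-1-k)e_x))^2\big].$$
Multiply by $w_\delta(n)w(N-n)$. When $N-n\ge N/K$, this factor is at most $Kw_\delta(k)w(N-1-k)$ for every $k<n$. Summing over $n$ and using (9) proves (10). ∎

Under $\mathsf P_N^{xy}$, define the *slope* at $z\in S_\star$ by
$$p_z^N(\eta)=N[f(\eta+e_z-e_y)-f(\eta)],$$
with $p_z^N=0$ if $\eta_y=0$.

**Lemma 6.** Uniformly in $f$,
$$\mathsf E_N^{xy}(p_z^N)^2\le C\theta D(f),\qquad f(\xi^x)-f(\xi^y)=\mathsf E_N^{xy}p_x^N+o(1)\sqrt{\theta D(f)}.$$

*Proof.* The first bound follows from (5), (9) and $\Lambda(\eta-e_y)\ge\Lambda(\eta)$.

For the second, take $\eta\sim\mathsf P_N^x$ and exchange its $x$ and $y$ coordinates to get $\eta'\sim\mathsf P_N^y$. By (4) and Lemma 5, the mean of $f(\eta)-f(\eta')$ is $f(\xi^x)-f(\xi^y)+o(1)\sqrt{\theta D(f)}$. Telescope this difference by moving particles from $y$ to $x$. The sum covers all but a fraction $O(d+1/N)$ of the possible splittings between $x$ and $y$, and the number of splittings is $N(1+o(1))$. Cauchy–Schwarz and the first bound finish the proof. ∎

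The last lemma shows that a large pile turns its whole block into a reservoir.

**Lemma 7.** Let $z_0\sim\cdots\sim z_n$ be distinct sites with $z_0,\dots,z_{n-1}\in S_\star$. For $R$ larger than a constant,
$$\sum_{\zeta:\,\zeta_{z_0}\ge R}W(\zeta)(\nabla_{z_0z_n}f(\zeta))^2\le Cd^{-n}R^{-3^{1-n}}ZD(f).$$

*Proof.* The case $n=1$ follows from the definition of $D$. For $n\ge2$, put $L=\lceil R^{1/3}\rceil$ and $\zeta^j=\zeta+j(e_{z_1}-e_{z_0})$ for $L\le j<2L$.

At most $2L$ jumps from $z_0$ to $z_1$ lead from $\zeta+e_{z_0}$ to $\zeta^j+e_{z_1}$. The same is true from $\zeta+e_{z_n}$ to $\zeta^j+e_{z_n}$. Each of these jumps has weight at least $cRd^2W(\zeta)$ in $ZD$. Indeed, $z_0$ contributes $\bar w\ge cRw(\zeta_{z_0})$, $z_1$ contributes $\bar w\ge dw(\zeta_{z_1})$, and the extra particle at $z_n$ contributes a factor at least $cd$. Each jump arises from at most $4L$ configurations $\zeta$. Hence
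$$\sum_{\zeta_{z_0}\ge R}W(\zeta)\big(\nabla_{z_0z_n}f(\zeta)-\nabla_{z_1z_n}f(\zeta^j)\big)^2\le\frac{CL^2}{Rd^2}ZD(f).$$

Next, with $w=0$ on negative integers,
$$\frac1L\sum_{L\le j<2L}w(k-j)\le\frac Cd\,w(k).$$
This follows from (2) if $k\ge4L$, and from (1) otherwise. So the image of $W1_{\zeta_{z_0}\ge R}$ under $\zeta\mapsto\zeta^j$, averaged over $j$, is at most $Cd^{-1}W1_{\zeta_{z_1}\ge L}$. Apply the induction hypothesis to $z_1,\dots,z_n$ with threshold $L$. ∎

## 4. The upper bound

Partition $S$ into sets $V_l$, $l\in I$, such that $V_l$ contains $S_l$ and its neighbours. Put $\ell_p(\sigma)=\sum_lp_l\sigma(V_l)$. Its gradient is supported on edges inside $S_0$, so $E_A(\ell_p)<\infty$.

**Lemma 8.** $Q_A$ is a quadratic form, unchanged by adding a constant to $p$. For each $\epsilon>0$ there are functions $g_{A,p}$ of $\sigma|_{S\setminus\bar A}$, linear in $p$ and with a common finite support, such that
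$$E_A(\ell_p+g_{A,p})\le Q_A(p)+\epsilon|p|^2.$$
Moreover $0<\kappa_{ij}=\kappa_{ji}<\infty$.

*Proof.* In the weighted $\ell^2$ space defining $E_A$, $Q_A(p)$ is the squared distance from $\nabla\ell_p$ to the subspace of finite-energy gradients $\nabla g$. So it is a quadratic form. Constants do not matter because $\nabla|\sigma|=0$.

For the approximation, it suffices to show that finitely supported $g$ are dense in energy, and then to approximate on a basis of $\mathbb R^I$. Truncation and dominated convergence reduce this to bounded $g$. Multiply $g$ by $\varphi_R=(1-\sigma(S\setminus\bar A)/R)_+$. Only edges with an endpoint in $\bar A\setminus A\subset S_0$ change $\varphi_R$, so $E_A(\varphi_R)\le C/R$. Hence $E_A(g-g\varphi_R)\to0$.

Finally, keep only the terms $k=n=0$ in $E_A$. They give the energy of $u\mapsto h(e_u)$ on the graph $(S,c)$, since this function is constant across edges meeting $A$. If $x,y\in A$, $p_{[x]}=1$ and $p_{[y]}=0$, this energy is at least the effective conductance between $x$ and $y$. Thus $\kappa_{ij}>0$. Symmetry follows by replacing $p$ with $1-p$. ∎

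Define
$$\mathcal E^\gamma(F)=\frac6K\sum_{i<j}|S_i||S_j|\,\kappa_{ij}(\gamma)(F_i-F_j)^2.$$

**Proposition 9.** If (A) holds and $d\log N\to\gamma$, then $\limsup\mathcal E_N(F)\le\mathcal E^\gamma(F)$.

*Proof.* **The test function.** For each pair $i<j$, choose $p_i=F_i$, $p_j=F_j$ and bounded Lipschitz functions $p_l(Y_l)$ such that
$$\mathsf EQ_A(p)\le\kappa_{ij}(F_i-F_j)^2+\epsilon.$$
For $\gamma\in\{0,\infty\}$ take the $p_l$ constant. This is possible because $Q_A$ does not depend on them when $\gamma=0$, and $Y_l$ is constant when $\gamma=\infty$. Define $p(\eta)$ by substituting $\lg\eta(G)$ for $\alpha_G$ and $\lg\eta(V_l)$ for $\beta_l$.

Let $\vartheta$ be 0 on $[0,M]$, 1 on $[2M,\infty)$, and linear in between. Let $\psi\in C_c^\infty(0,1)$ be symmetric about $1/2$, with $\int\psi^2=1$. Put $\Phi(s)=\int_0^s\psi^2$ and $s_l=\eta(V_l)/N$. Define
$$\chi_{ij}(\eta)=\sum_{l\ne i,j}p_l(\eta)\,\eta(V_l)+\sum_A\Big(\prod_{G\subset A}\vartheta(\eta(G))\Big)g_{A,p(\eta)}(\eta|_{S\setminus\bar A}),$$
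$$f=\sum_iF_i\Phi(s_i)+\frac1N\sum_{i<j}\psi(s_i)\psi(s_j)\chi_{ij}.$$
Then $f(\xi^x)=F_i$ for $x\in S_i$. Let $L$ bound the number of particles in the supports of all the $g_{A,p}$.

Put $\delta_N=1/\log N$ if $0<\gamma<\infty$, and $\delta_N=0$ otherwise. The maxima in the definition of $Y_l$ give
$$(1+\zeta(V_l))\,|\nabla_{uv}p_l(\zeta)|\le C\delta_N.$$
Hence $N|\nabla_{uv}f|\le C$ on all edges.

If $u$ lies in a block $G$ and $v\sim u$, the jump changes no $\eta(V_l)$. In that case
$$(1+\zeta(V_l))\,|\nabla_{uv}p_l(\zeta)|\le\frac{C\delta_N(1+\zeta(V_l))}{\max\{1+\zeta(G),(1+\zeta(V_l))^2\}}\le\frac{C\delta_N}{\sqrt{1+\zeta(G)}}.\tag{11}$$

**Domination.** If $\nabla_{uv}f(\zeta)\ne0$, then two of the sets $V_l$ each contain at least $cN$ particles. For fixed $\epsilon'>0$, configurations with $\zeta(S_0)\ge\epsilon'N$ contribute at most $N^Cd^{-C}e^{-cN}$ to (7). This is $o(1)$ by (A). So for small $\epsilon'$ we may restrict (7) to the sets
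$$\mathcal B_{xy}=\{\zeta_x,\zeta_y\ge\epsilon'N\},$$
with $x,y$ ground sites in different classes.

Let $\hat{\mathsf P}$ make the coordinates $u\ne x,y$ independent, with laws proportional to $w(k)m_u^k$ on $\{0,\dots,N\}$. On $\mathcal B_{xy}$ we have $w(\zeta_x)w(\zeta_y)\le Cd^2N^{2d-2}$. So for any function $\phi\ge0$ of those coordinates,
$$\sum_{\mathcal B_{xy}}\Lambda\phi\le C\hat{\mathsf E}\phi,\qquad \frac{d+k}{d}\hat{\mathsf P}(\zeta_u=k)\le\begin{cases}1,&u\in S_\star,\\ (k+1)m_u^k,&u\in S_0.\end{cases}\tag{12}$$

**Edges meeting a block $G$ with $\zeta(G)>L$.** Every $g_{A,p}$ with $G\not\subset A$ vanishes at both ends of such an edge. For $G\subset A$, the jump does not change $\eta|_{S\setminus\bar A}$. So edges inside $G$ contribute nothing. For $u\in G$ and $v\in S_0$, (11) gives
$$(N\nabla_{uv}f)^2\le CM^{-2}1_{\zeta(G)\le2M}+C\delta_N^2/(1+\zeta(G)).$$
By (12), these edges contribute $O(1/M+\delta_N^2/d)=o(1)$.

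**The remaining edges.** Each ground endpoint now lies in a block with at most $L$ particles. By (12) and dominated convergence, we may fix $(\zeta_u,\zeta_v)=(k,n)$. With $\hat{\mathsf P}$-probability $1-o(1)$, the other sites of $S_0$ are empty and the other ground sites $z\ne x,y$ satisfy $\zeta_z\in\{0\}\cup(3M,dN]$.

On this event $\zeta$ has the form (8), with $\eta$ in the support of $\mathsf P_N^{xy}$. Let $A$ be the union of the blocks occupied in $\eta$. Then $u,v\notin A$. For $x\in S_i$ and $y\in S_j$, only the term indexed by this $A$ survives in the second sum defining $\chi_{ij}$, and $\chi_{ij}=o(N)$. Therefore
$$N\nabla_{uv}f(\zeta)=\psi(s)^2\,\nabla_{uv}(\ell_p+g_{A,p})(ke_u+ne_v)+o(1),\qquad p=p(\eta).$$
By (5), (6) and (8),
$$\limsup\theta D(f)\le\int_0^1\frac{\psi(s)^4}{s(1-s)}\,\mathrm ds\ \sum_{i<j}\frac{|S_i||S_j|}K\,\mathsf E\,E_A(\ell_p+g_{A,p}).$$
Let $\epsilon\to0$, and let $\psi^2$ approximate $6s(1-s)$ so that the integral tends to 6. ∎

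## 5. Proof of Theorem 1

Every subsequence has a further subsequence on which $d\log N$ converges in $[0,\infty]$. So Proposition 9 shows that $\rho_N$ is bounded. Lemma 6 gives $\mathcal E_N(F)\ge c\max_{i,j}(F_i-F_j)^2$, so limit points are irreducible.

Suppose now that $\rho_N\to\rho$. Write $f_N\to F$ if $\|f_N-F\circ J\|_{L^2(\mu)}\to0$. By (4), inner products then converge to those of $L^2(\pi)$. We use two facts.

**(C)** If $\|f_N\|$ and $\theta D(f_N)$ are bounded, then along a subsequence $f_N\to F$ for some $F$, $f_N(\xi^x)\to F_i$ for $x\in S_i$, and $\liminf\theta D(f_N)\ge\mathcal E(F)$.

The two convergences follow from Lemma 5. For the inequality, bound $\theta D(f_N)$ below by the energy in the reduced network and discard the conductances $\Gamma_N$ within classes. The remaining conductances are bounded.

**(R)** The minimizer $f_N^F$ in the definition of $\mathcal E_N(F)$ is linear in $F$. It satisfies $f_N^F\to F$, by Lemma 5, and $\theta D(f_N^F)\to\mathcal E(F)$.

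*Part (c).* By (R) and the min–max principle, $\theta\lambda_k^N$ is bounded for $k<|I|$. By (C), orthonormal eigenfunctions with bounded rescaled eigenvalues have orthonormal subsequential limits in $L^2(\pi)$. That space has dimension $|I|$, so $\theta\lambda^N_{|I|}\to\infty$.

Pass to a subsequence on which the first $|I|$ eigenfunctions converge to a basis $(\phi_k)$ and $\theta\lambda_k^N\to\lambda_k$. For $F=\sum a_k\phi_k$, (C) gives $\mathcal E(F)\le\sum\lambda_ka_k^2$. The spectral expansion of $f_N^F$ gives the reverse inequality. So the $\lambda_k$ and $\phi_k$ are the eigenvalues and eigenfunctions of the limit chain.

*Part (a).* Let $P^N_t$ and $P_t$ be the semigroups of the inclusion process and the limit chain. By the spectral convergence just proved, $g_N\to F$ implies $P^N_{\theta t}g_N\to P_tF$ for $t>0$. Since $\theta D(P^N_{\theta t}g_N)\le\|g_N\|^2/t$, (C) also gives
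$$P^N_{\theta t}g_N(\xi^x)\to P_tF(i).$$
Multiplication by a function of $J$ preserves this notion of convergence. Iterating gives the finite-dimensional distributions. Taking $g_N$ to be the indicator of a set of vanishing $\mu$-measure, and using (4), gives the remaining statements.

*Part (b).* Let $h_N(\eta)$ be the probability of hitting $\xi^x$ before $\mathcal T$, starting from $\eta$. The Dirichlet principle gives $\theta D(h_N)\le\mathcal E_N(1_i)$. By (C), $h_N(\xi^{x'})\to1$, $\mu(h_N)\to\pi_i$, and
$$\theta D(h_N)\to\mathcal E(1_i)=\pi_i\sum_{j\ne i}\rho(i,j).$$
Conclude with the identity $\mathbb E_{\xi^x}\mathcal T=\mu(h_N)/D(h_N)$, valid for finite irreducible reversible chains [2, Proposition 6.10]; see also [3].

*Part (d).* For the lower bound, apply (C) to $\sqrt{\mathrm d\nu_N/\mathrm d\mu}$ and use (4). For a recovery sequence, normalize $(f_N^F)^2\mu$. ∎

## 6. Proof of Theorem 2

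By Proposition 9 and polarization, it remains to show $\liminf\mathcal E_N(F)\ge\mathcal E^\gamma(F)$. Let $f=f_N^F$, so that $\theta D(f)\le C$. We work along a subsequence attaining the liminf and extract further subsequences freely. Fix $i<j$ and write $\mathsf P_N=\mathsf P_N^{ij}$.

### Step 1. Weak limits

Let $U_N$ be bounded in $L^2(\mathsf P_N)$, and let $U$ be a square-integrable function of $\omega$. Write $U_N\rightharpoonup U$ if
$$\mathsf E_N[U_N\phi(\omega_N)]\to\mathsf E[U\phi(\omega)]$$
for all continuous $\phi$. The following facts follow from (6), Cauchy–Schwarz and the Riesz representation theorem.

- Every bounded sequence has a weakly convergent subsequence.
- The convergence extends to bounded, almost surely continuous $\phi$.
- For such $\phi\ge0$, $\mathsf E[U^2\phi]\le\liminf\mathsf E_N[U_N^2\phi]$.
- Setting $U_N=0$ on events of probability $o(1)$ does not change the limit.

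We discard such events without comment. In particular, by (3), we may assume that every occupied site holds more than $3M$ particles.

Two operations commute with weak limits.

*Shifts.* Let $u,v$ be occupied, and consider $\eta\mapsto\eta+n(e_u-e_v)$ with $|n|=o(\eta_u\wedge\eta_v)$. By (2) and (3), this map multiplies $\mathsf P_N$ by $1+o(1)$ and moves $\omega_N$ by $o(1)$, uniformly. So such shifts, and averages of them, preserve weak limits.

*Merges, when $0<\gamma<\infty$.* Let $T=T_{zz'}$ for ground sites $z,z'$. If $z$ is $x$ or $y$, we require $z'$ to be in the same class, and the label moves to $z'$. On $\omega$, the map $T$ replaces $(\alpha_z,\alpha_{z'})$ by $(0,\alpha_z\vee\alpha_{z'})$. Then
$$U_N\rightharpoonup U\quad\text{implies}\quad U_N\circ T\rightharpoonup U\circ T.\tag{13}$$

To see this, note that $T$ is the identity when $\eta_z=0$, and that positive exponents at $z$ and $z'$ are almost surely distinct. The case $\alpha_z>\alpha_{z'}$ reduces to $\alpha_z<\alpha_{z'}$ by exchanging the two sites, which preserves $\mathsf P_N$. In the latter case, given $\eta_z=k$, the map $T$ is injective and changes $\eta_{z'}$ by a relative amount $o(1)$. It therefore multiplies $\mathsf P_N$ by $(1+o(1))q_N(0)/q_N(k)$. Since $q_N(0)\to e^{-\gamma}>0$, changing variables and summing over $k$ proves (13).

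For the same reason, the law of $T\omega$ is absolutely continuous with respect to that of $\omega$. So almost sure identities can be iterated along merges.

By Lemma 6 we may assume $p_z^N\rightharpoonup p_z$ for all $z\in S_\star$. Then
$$p_y=0,\qquad \mathsf E[p_x\mid x,y]=F_i-F_j.\tag{14}$$

### Step 2. The microscopic limit

Fix $(x,y)$ and the set of occupied sites. This fixes $A$. For $\sigma\in\mathbb N^S$ put
$$h_N(\sigma)=N[f(\eta+\sigma-|\sigma|e_y)-f(\eta)].$$

Let $z$ be occupied, and let $a\in S_0$ be adjacent to its block. Let $\sigma$ be a fixed configuration supported on the occupied sites, $a$, and at most one further site. We claim that
$$h_N(\sigma+e_a)-h_N(\sigma+e_z)\to0\quad\text{in }L^2.\tag{15}$$

The difference equals $N\nabla_{az}f(\zeta)$, where $\zeta=\eta+\sigma-(|\sigma|+1)e_y$ and $\zeta_z\ge M$. There are two cases.

- If no two ground sites are adjacent, then $a\sim z$. By (1), (2) and (5), $\Lambda_{az}(\zeta)\ge cM\,\mathsf P_N^{xy}(\eta)$. So (7) bounds the mean square by $C/M$.
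- If $d\ge N^{-1/(2B)}$, then $M=d^{-B}$. We have $\Lambda(\zeta)\ge cd^2\,\mathsf P_N^{xy}(\eta)$. Apply Lemma 7 along a path from $z$ to $a$ through the block, of length at most $K$. It bounds the mean square by $Cd^{-K}M^{-3^{1-K}}\theta D(f)\le Cd^{2K}$.

This proves (15).

Now consider the configurations $\sigma=ke_u+ne_v$ with $u\sim v$ and $u,v\notin A$. These are the ones that appear in $E_A$. By (5), (7) and (8), each gradient $\nabla_{uv}h_N(\sigma)$ is bounded in $L^2$.

Using only such edges, we can gather the particles of $\sigma$ at one site and carry them to a site of $\bar A\setminus A$. By (15) we can then move them to an occupied site $z$. Finally, $h_N(ne_z)$ is a sum of $n$ shifts of $p_z^N$. Hence $h_N(\sigma)$ is bounded in $L^2$. By a diagonal extraction, $h_N(\sigma)\rightharpoonup h(\sigma)$ for all these $\sigma$.

For $u\in\bar A\setminus A$, choose an occupied site $z(u)$ in a block adjacent to $u$. Move the particles at $u$ to $z(u)$ using (15), and then use shift invariance. This gives
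$$h(\sigma)=\sum_{u\in\bar A\setminus A}p_{z(u)}\sigma_u+h(\sigma|_{S\setminus\bar A}).\tag{16}$$

### Step 3. Constraints on the slopes

We prove two claims.

**(i)** All occupied sites in a class $S_l$ have the same slope. We call it $p_l$, and set $p_l=0$ if the class is empty.

**(ii)** If $0<\gamma<\infty$, then $p_i$ is a function of $s$, and $p_l$ is a function of $(s,Y_l)$ for $l\ne i,j$.

For $\gamma=0$, only $x$ and $y$ are occupied, so (i) is trivial. For $\gamma=\infty$, all ground sites are occupied. Then (9), with $b_{zz'}\ge dM$, gives $p_z^N-p_{z'}^N\to0$ in $L^2$ for ground sites at distance at most 2. This proves (i) in that case.

Assume now that $0<\gamma<\infty$. Let $T=T_{zz'}$, let $\iota$ be as in Lemma 4, and let $Tu$ denote the site to which $T$ sends the particles at $u$. For occupied $u,v$, we claim that
$$(p_u-p_v)(\omega)=(p_{Tu}-p_{Tv})(T\omega)\quad\text{a.s. on }\{\iota\alpha_z<2(\alpha_u\wedge\alpha_v)\}.\tag{17}$$
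On this event, $z\in\{x,y\}$ forces $\iota\le1$, so (13) applies.

The event is a countable union of events
$$\{\alpha_z<\tau',\ \alpha_u\wedge\alpha_v>\tau\},\qquad \tau>0,\quad\iota\tau'<2\tau.$$
On one of these, put $n=\lfloor N^\tau\rfloor$, $\eta'=\eta+n(e_u-e_v)$ and
$$\Delta_{uv}(\eta)=\frac Nn[f(\eta')-f(\eta)].$$
This is an average of shifts of $p_u^N-p_v^N$, so $\Delta_{uv}\rightharpoonup p_u-p_v$. Since $T$ is linear,
$$\Delta_{uv}(\eta)-\Delta_{Tu,Tv}(T\eta)=\frac Nn\big[(f-f\circ T)(\eta')-(f-f\circ T)(\eta)\big].$$
By (5), $\mathsf P_N^{xy}\le C\mu/d$. So Lemma 4, with $R=2N^{\tau'}$, bounds the mean square of the right side by $CN^{\iota\tau'-2\tau}/d$. This tends to zero because $d\asymp1/\log N$. Together with (13), this proves (17).

*Proof of (i).* Let $u$ be occupied and not of maximal exponent in its class. Take a path of ground sites, with steps of length at most 2, from $u$ to the maximal site. Let $v$ be the first site on it with $\alpha_v>\alpha_u$. Carry the pile at $u$ along the path by merges until it joins $v$. Each merge satisfies the condition in (17), and at the end the two piles coincide. So $p_u=p_v$. Repeating from $v$ proves (i).

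*Proof of (ii).* Fix a base site in each block and in each class. Let $l\ne i,j$ and suppose $\beta_l>0$. Apply (17) with $u$ the largest pile in $S_l$ and $v=y$. It shows that $p_l$ is unchanged by the following operations, performed in order.

1. Gather each block at its base site, using merges between adjacent sites.
2. Send every pile in a class with $\beta_{l'}<\beta_l$ to $y$.
3. In each remaining class, move the piles of exponent below $2\beta_l$ by steps of length at most 2 until they join a pile of exponent above $2\beta_l$. If the class has no such pile, gather it at its base site.

Ties have probability zero. The resulting value of $\omega$ is determined by $(s,Y_l)$, and hence so is $p_l$. The event $\beta_l=0$, on which $p_l=0$, is also determined by $Y_l$.

For $p_i=p_x-p_y$, (17) lets us send all other piles to $y$ and move $x,y$ to the base sites of their classes. So $p_i$ depends only on $s$.

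### Step 4. Conclusion

In (7), keep only the edges (8) with $u,v\notin A$, $k,n\le L$ and $s\in[\epsilon,1-\epsilon]$. Here $\eta$ ranges over the support of $\mathsf P_N^{xy}$, with $x\in S_i$, $y\in S_j$ and $i<j$. For large $N$ these edges are all distinct.

Use (5), (8) and weak lower semicontinuity. Then let $L\to\infty$ and $\epsilon\to0$. This gives
$$\liminf\theta D(f)\ge\sum_{i<j}\frac{|S_i||S_j|}K\,\mathsf E\Big[\frac{E_A(h)}{s(1-s)}\Big].$$
By (16) and (i), $E_A(h)\ge Q_A(p)$. Put $\bar p=\int_0^1p\,\mathrm ds$. Since $\sqrt{Q_A}$ is a seminorm and $\int_0^1s(1-s)\,\mathrm ds=1/6$, Cauchy–Schwarz gives
$$\int_0^1\frac{Q_A(p)}{s(1-s)}\,\mathrm ds\ge6\,Q_A(\bar p).$$

If $0<\gamma<\infty$, then (14) and (ii) show that $\bar p_i=F_i-F_j$, that $\bar p_j=0$, and that each other $\bar p_l$ is a function of $Y_l$. Therefore
$$\mathsf EQ_A(\bar p)\ge\kappa_{ij}(F_i-F_j)^2.$$

If $\gamma\in\{0,\infty\}$, then $\omega$ is determined by $(x,y,s)$, so (14) again gives $\bar p_i=F_i-F_j$. In these two cases $\kappa_{ij}=\mathsf E\min\{Q_A(p):p_i=1,\ p_j=0\}$, so the same inequality holds.

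Thus $\liminf\mathcal E_N(F)\ge\mathcal E^\gamma(F)$. Positivity of the rates was shown in Lemma 8. ∎

## 7. Dependence on the sequence $d_N$

### The rates depend on $\gamma$

Take the path $x\sim a\sim b\sim z\sim a'\sim b'\sim y$ with unit conductances. Let $m=1$ at $x,y,z$ and $m=1/2$ elsewhere. The classes are singletons. With $p_x=1$ and $p_y=0$,
$$Q_{\{x,y,z\}}(p)=4(1-p_z)^2+4p_z^2,$$
whose minimum is 2. By Theorem 2,
$$\rho(x,y)=6e^{-\gamma}Q_{\{x,y\}}(p)+12(1-e^{-\gamma}).$$

For $A=\{x,y\}$, the admissible function $h=\sigma_x+\sigma_a+\frac12(\sigma_b+\sigma_z+\sigma_{a'})$ has energy 2. Adding $\lambda1\{(\sigma_b,\sigma_z,\sigma_{a'})=(1,0,0)\}$ changes the energy by $-\lambda+O(\lambda^2)$. So $Q_{\{x,y\}}(p)<2$, and $\rho(x,y)$ is strictly increasing in $\gamma$.

### Proof of Theorem 3

Here $A=S_\star$ and $\bar A=S$, so $\kappa_{12}=\sum_{k,n\ge0}2^{-k-n}=4$. For $d=(\log N)^{-2}$, Theorem 2 gives $\rho_N(1,2)\to24$. Equivalently, $\mathcal E_N(1_1)\to18$.

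Now let $d=1/N$. Put $s=\eta(\{x_1,x_2,x_3,a\})/N$, and fix a nonzero $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$. With $\Phi$ as in §4, define
$$f_0=\Phi(s),\qquad f_1=\frac{\varphi(s)}N\cdot\frac{\eta_{x_1}}N\,1\{\eta_{x_3}=0,\ \eta_a=1\}.$$

We first check that $\theta D(f_1)\le C$. As in §4, we may restrict (7) to the sets $\mathcal B_{xy}$ and use (12).

- The edge $\{b,y\}$ contributes nothing.
- On $\{a,b\}$ we have $N|\nabla f_1|\le C$, so the contribution is bounded.
- On $\{x_3,a\}$ the same bound holds, and the gradient vanishes unless $\zeta_{x_3}=\zeta_a=0$. The contribution is again bounded.
- On $\{x_1,x_2\}$ and $\{x_2,x_3\}$, the gradient vanishes unless $\zeta_{x_3}=0$ and $\zeta_a=1$. There $N|\nabla f_1|$ is at most $C/N$ and $C\zeta_{x_1}/N$, respectively.

In the last case, since $dN=1$, the summand in (7) is at most
$$C\Lambda(\zeta)(d+\zeta_{x_1})(d+\zeta_{x_2})1_{\zeta_a=1}.$$
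Bound the factor belonging to the macroscopic site $x$ by $N$. By (12), the other factor has $\hat{\mathsf P}$-mean at most $CdN$, and $\hat{\mathsf P}(\zeta_a=1)\le d$. The total is $O(d^2N^2)=O(1)$.

Only the edge $\{a,b\}$ changes $f_0$. Evaluate it by (5), (8) and dominated convergence, as in §4. Since $\sum_{k,n}2^{-k-n}(1_{k=0}-1_{k=1})=1$, we get
$$\theta D(f_0)\to3\int_0^1\frac{\Phi'(s)^2}{s(1-s)}\,\mathrm ds,\qquad \theta D(f_0,f_1)\to\frac14\int_0^1\frac{\Phi'(s)\,s\,\varphi(s)}{s(1-s)}\,\mathrm ds.$$
Use $f_0-\lambda f_1$ as a test function, and let $\Phi'$ approximate $6s(1-s)$. This gives
$$\limsup\mathcal E_N(1_1)\le18-3\lambda\int_0^1s\varphi(s)\,\mathrm ds+C\lambda^2.$$
The right side is less than 18 for small $\lambda>0$. Since $\mathcal E_N(1_1)=\frac34\rho_N(1,2)$, the theorem follows. ∎

## References

1. G. Allaire, M. Briane, *Multiscale convergence and reiterated homogenisation*, Proc. Roy. Soc. Edinburgh Sect. A 126 (1996).
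2. J. Beltrán, C. Landim, *Tunneling and metastability of continuous time Markov chains*, J. Stat. Phys. 140 (2010).
3. A. Bovier, F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Springer, 2015.
4. A. Bianchi, S. Dommers, C. Giardinà, *Metastability in the reversible inclusion process*, Electron. J. Probab. 22 (2017), no. 70.
5. S. Grosskinsky, F. Redig, K. Vafayi, *Dynamics of condensation in the symmetric inclusion process*, Electron. J. Probab. 18 (2013).
6. S. Kim, *Second time scale of the metastability of reversible inclusion processes*, arXiv:2007.05918.
7. S. Kim, *Hierarchical structure of metastability in the reversible inclusion process: third time scale and complete characterization*, arXiv:2308.13842. All statements about [7] refer to the arXiv text; I have not seen the later journal version.
8. S. Kim, C. Landim, *Convergence of the condensing symmetric inclusion process on the torus in the thermodynamical limit to coalescing Brownian motions*, arXiv:2605.00542.
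9. S. Kim, J. Lee, *Metastability of interacting stochastic systems with countably many metastable states: beyond positive recurrence*, arXiv:2609.02331.
10. K. Kuwae, T. Shioya, *Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry*, Comm. Anal. Geom. 11 (2003).
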